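\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,indentfirst}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Four Dimensional Black Rings and Ring--Kerr Configurations\\ on Tangent Lorentz Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct Ricci flat metrics of Sasaki type on the tangent bundles of asymptotically flat four dimensional spacetimes whose event horizons are tori. The solutions are smooth on and outside the horizons. A static ring is supported by the holonomy of the N--connection, which acts on the base as a winding massless phantom field. We give this solution explicitly in terms of Love's integral equation. For every positive mass it exists exactly when the winding angle satisfies $0<|\Theta|<\sqrt3\,\pi/2$, and it is unique among static axisymmetric rings. We also balance any number of concentric rings with arbitrary angular momenta, with or without a central rotating black hole.
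\end{abstract}

\section{Introduction}

In four dimensions, the energy conditions force the horizon of a stationary asymptotically flat black hole to be a sphere \cite{hawking,cw}. In five dimensions there are vacuum black rings \cite{er}, and a ring can be in equilibrium with a central black hole \cite{saturn}. Rajpoot and Vacaru \cite{rv} proposed to use the velocity coordinates of the tangent bundle $TM$ of a 4D spacetime $M$ as the extra dimensions, and suggested that black rings could then occur in four dimensional physics; see also \cite{av,v26}. Their basic solution is the product of the Emparan--Reall metric with a flat factor. The circle of its horizon is a velocity direction, so it does not give a toroidal horizon in an asymptotically flat base.

The search for such a horizon is older. Thorne \cite{thorne} found a static vacuum field surrounding a singular ring. When the source is tuned to become a horizon, a singular circle appears outside it \cite{peters}. Local vacuum toroidal black holes were described by Geroch and Hartle \cite{gh}, and in \cite{bgj} such a region is joined to an asymptotically flat exterior through matter violating the null energy condition. Kleihaus, Kunz and Radu \cite{kkr} balanced a static 5D ring numerically with a self--interacting phantom scalar, and proposed that a phantom field might also support a 4D ring. They wrote down a regular 4D line element but found no field theory that it solves. We know of no earlier regular, asymptotically flat 4D black ring solving a scalar or Kaluza--Klein field theory.

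A nonlinear connection (N--connection) on $TM$ has coefficients $N^a_i(x,y)$, where $x$ are base coordinates and $y$ are velocities. Together with a Lorentz metric $g$ on $M$ it defines the Sasaki type metric
\begin{equation}
\mathbf g=g_{ij}\,dx^idx^j+g_{ab}\,(dy^a+N^a_idx^i)(dy^b+N^b_jdx^j)  \label{sasaki}
\end{equation}
of signature $(6,2)$. We impose the Einstein equations for the Levi--Civita connection of $\mathbf g$. These are the equations satisfied by the lifted Emparan--Reall ring of \cite{rv}.

We find solutions (\ref{sasaki}) for which $(M,g)$ itself is a regular, asymptotically flat black ring. Theorem \ref{t1} gives the static ring explicitly, with its exact range of existence and its uniqueness. Its base solves the 4D Einstein equations with a massless, circle valued phantom scalar, which realizes the proposal of \cite{kkr}. Theorem \ref{t2} gives a family with $3n+2$ parameters describing $n$ rotating rings around a rotating spherical hole.

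Several ingredients are known. The orbit surface for one ring is Thorne's. The realization of a phantom field by rotating a Lorentzian fiber plane, and the removal of a singular circle by such a field, come from the theory of wormholes \cite{clement,gv,volkov}. For rotation we use Weinstein's harmonic map method \cite{weinstein}. The new points are that a field which \emph{winds around the horizon} is regular there, and that its windings can cancel all the singular circles at once.

Section \ref{s2} reduces the field equations and global regularity to one balance condition per ring. Section \ref{s3} treats static solutions. Rotation and cosmological constants are added in section \ref{s4}, and section \ref{s5} discusses the scope of the results.

\section{Gravity on Twisted Tangent Lorentz Bundles}\label{s2}

Let $(M,g)$ have a global orthonormal frame. Let $y^5,\dots,y^8$ be the velocity components in this frame, with $y^5$ timelike. For two closed 1--forms $\omega,\sigma$ on $M$ we consider the following metric of type (\ref{sasaki}):
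\begin{equation}
\mathbf g=g-(dy^5-y^6\omega)^2+(dy^6+y^5\omega)^2+(dy^7+y^7\sigma)^2+(dy^8-y^8\sigma)^2 . \label{lift}
\end{equation}
Its N--connection is flat. The holonomy along a loop rotates the Lorentzian $(y^5,y^6)$ plane through the Euclidean angle $\oint\omega$, up to sign, and squeezes the $(y^7,y^8)$ plane.

Locally write $\omega=d\theta$ and $\sigma=d\chi$, and put
\[
A=\begin{pmatrix}0&-\theta\\ \theta&0\end{pmatrix}\oplus\begin{pmatrix}\chi&0\\0&-\chi\end{pmatrix},\qquad h_0=\mathrm{diag}(-1,1,1,1).
\]
The matrix $h_0A$ is symmetric. In the coordinates $\tilde y=e^Ay$ we therefore have $\mathbf g=g+h_{ab}(x)d\tilde y^ad\tilde y^b$, where $h=h_0e^{-2A}$ has constant determinant. The Ricci tensor of such a metric is
\[
\mathbf R_{ij}=R_{ij}-\tfrac14\mathrm{tr}(h^{-1}\partial_ih\,h^{-1}\partial_jh),\qquad \mathbf R_{ia}=0,\qquad
\mathbf R^a{}_b=-\tfrac12\nabla^i(h^{-1}\partial_ih)^a{}_b .
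\]
Since $h^{-1}dh=-2dA$, the metric (\ref{lift}) is Ricci flat if and only if
\begin{equation}
R_{ij}=-2\omega_i\omega_j+2\sigma_i\sigma_j,\qquad \nabla^i\omega_i=\nabla^i\sigma_i=0 . \label{field}
\end{equation}
Thus $\theta$ is a phantom scalar and $\chi$ is an ordinary one. Only their differentials have to be single valued.

\subsection{Off--diagonal ansatz for stationary rings}

Put $w=\rho+iz$, $*d\rho=dz$, $*dz=-d\rho$, and take
\begin{equation}
g=-e^{2V}dt^2+X(d\varphi-\Omega\,dt)^2+e^{2\gamma-2V}|dw|^2,\qquad X=\rho^2e^{-2V}. \label{metric}
\end{equation}
Here $\varphi$ has period $2\pi$, and $V,\Omega,\gamma,\omega,\sigma$ are defined on the $(\rho,z)$ surface. Equations (\ref{field}) take the standard Weyl--Papapetrou form \cite{exact,gv}
\begin{gather}
d(\rho*dV)=\tfrac12\rho^3e^{-4V}d\Omega\wedge*d\Omega,\qquad d(\rho^3e^{-4V}*d\Omega)=0, \label{vac}\\
d(\rho*\omega)=d(\rho*\sigma)=0, \label{harm}\\
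\gamma_w=2\rho\left(V_w^2-\tfrac14\rho^2e^{-4V}\Omega_w^2-\omega_w^2+\sigma_w^2\right), \label{gam}
\end{gather}
where $\omega_w=\frac12(\omega_\rho-i\omega_z)$. Equations (\ref{vac}) and (\ref{harm}) make (\ref{gam}) integrable. Differentiating (\ref{gam}) then gives the remaining Einstein equation,
\begin{equation}
\Delta_2\gamma=-|\nabla V|^2+\tfrac34\rho^2e^{-4V}|\nabla\Omega|^2+|\omega|^2-|\sigma|^2 . \label{gam2}
\end{equation}
It holds with the flat Laplacian and norm of any conformal coordinate.

\medskip\noindent(A.) \emph{The orbit surface.} Fix $n\ge1$, positive numbers $m_1,\dots,m_n,a_1,\dots,a_n$, and $m_0\ge0$. Put $z_0=0$, $z_j=m_1+\dots+m_j$ and $\ell=z_n+m_0$. Cut the half plane $\rho\ge0$ along the slits
\[
S_j^\pm=\{z=\pm z_j,\ 0\le\rho\le a_j\}.
\]
Glue the upper bank of $S_j^+$ to the lower bank of $S_j^-$, and the lower bank of $S_j^+$ to the upper bank of $S_j^-$, by translations in $z$. The result is a Riemann surface $\Sigma$ with boundary, on which $\rho$ and $dw$ are globally defined.

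The two tips of $S_j^\pm$ become one point $P_j$. A holomorphic coordinate $\zeta=\xi+i\eta$ there is given by
\[
w-(a_j+iz_j)=\tfrac12a_j\zeta^2,
\]
where $\xi>0$ corresponds to the neighbourhood of the tip of $S_j^+$. The reflection $z\to-z$ acts on $\Sigma$. It fixes the slits and the line $z=0$, and near $P_j$ it is $\xi\to-\xi$. The words \emph{even} and \emph{odd} refer to this reflection. An even closed 1--form is exact, because we can integrate it on the slit quadrant $z\ge0$ and extend the primitive evenly.

The surface $\Sigma$ is the double of that quadrant along $n+1$ disjoint boundary arcs. Hence it is a half plane with $n$ discs removed. The boundary segments $z_{j-1}\le|z|\le z_j$ close up into a circle $H_j$, which will be the $j$th ring horizon. The rest of the boundary is a line. It consists of the axis $\mathcal A=\{|z|\ge\ell\}$ and, if $m_0>0$, the central horizon $H_0=\{z_n\le|z|\le\ell\}$. We call the ends of $H_0$ the poles. At the upper pole we use coordinates $p,q\ge0$ with
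\[
\rho=pq,\qquad z-\ell=\tfrac12(q^2-p^2),\qquad s^2=p^2+q^2 .
\]

A function is called \emph{regular} if it is smooth in the interior of $\Sigma$, smooth in $(p^2,q^2)$ at the poles, and smooth in $(\rho^2,z)$ at the other boundary points. We use throughout Whitney's theorem that a smooth even function of a variable is a smooth function of its square.

\medskip\noindent(B.) \emph{The static potential.} Rotate $\Sigma$ about its whole boundary. This gives a 3--manifold $E$ without boundary, which is $\mathbb R^3$ with $n$ pairs of discs identified. Give it the metric $\lambda^2|dw|^2+\rho^2d\vartheta^2$, where $\lambda$ is even, equals $1$ outside small neighbourhoods of the $P_j$, and makes the metric smooth and nondegenerate at the $P_j$. An axisymmetric function $u$ is harmonic on $E$ exactly when $d(\rho*du)=0$.

Since $E$ is Euclidean outside a compact set, it has a positive Green function $G$, with $\Delta G=-\delta$, bounded by a multiple of the inverse distance. Define
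\[
U=-2\pi\int_{\cup_j H_j}G(\cdot,z')\,dz' .
\]
This function is even and harmonic away from the horizons. By comparison with line sources in $\mathbb R^3$, $U-\ln\rho$ is regular at interior points of the horizons and $U-\ln q$ is regular at a pole. At infinity $U=-\ell/r+O(r^{-2})$, where $r^2=\rho^2+z^2$.

\medskip\noindent(C.) \emph{Winding forms.} For $\Theta\in\mathbb R^n$ put $c_j=\frac12(\Theta_1+\dots+\Theta_j)$. Choose an odd, axisymmetric $\theta_0\in C_c^\infty(\mathbb R^3)$ equal to $\pm c_j$ near $S_j^\pm$. Then $d\theta_0$ is a smooth closed form on $E$. Let $u$ be the decaying solution of $\Delta u=-\mathrm{div}\,d\theta_0$ on $E$, and define the \emph{winding form}
\[
\omega^\Theta=d\theta,\qquad\theta=\theta_0+u .
\]
It is smooth on $E$, odd and $O(r^{-2})$. It solves (\ref{harm}) and has periods $\oint_{H_j}\omega^\Theta=\Theta_j$. Being odd, $u$ vanishes on the slits. Thus $\theta$ is the electrostatic potential in $\mathbb R^3$ of $2n$ discs held at the potentials $\pm c_j$.

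Suppose $\Theta\neq0$, and choose $j$ with $|c_j|$ maximal. By the maximum principle, the nonconstant function $\theta$ attains an extremum on $S_j^+$. In the coordinate $\zeta$ this slit is the straight boundary $\xi=0$, so Hopf's lemma gives $\theta_\xi(P_j)\ne0$. Consequently
\begin{equation}
\Theta\longmapsto\big(\omega^\Theta_\xi(P_1),\dots,\omega^\Theta_\xi(P_n)\big)\quad\text{is a linear isomorphism of }\mathbb R^n. \label{iso}
\end{equation}

\subsection{Regularity and balance conditions}

We call an even solution $(V,\Omega)$ of (\ref{vac}) \emph{admissible} if $V-U$ and $\Omega$ are regular, $\Omega$ equals a constant $\Omega_j$ on each $H_j$, and
\begin{equation}
V=-\mathcal M/r+O(r^{-2}),\qquad\Omega=O(r^{-3}) \label{decay}
\end{equation}
for some $\mathcal M$, with the corresponding decay of Cartesian derivatives. For example, $(U,0)$ is admissible.

Take an admissible pair and two winding forms $\omega,\sigma$. The closed form $d\gamma$ defined by (\ref{gam}) is even, so $\gamma$ is single valued and even away from the $P_j$. We examine each place where (\ref{metric}) could be singular. The letter $F$ stands for various real regular functions.

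\medskip\noindent(A.) \emph{Axis and infinity.} Near the open axis, (\ref{gam}) gives $\gamma_w=\rho(F+i\rho F)$. So $\gamma$ is constant along the axis, with the same value on both halves. We take this value to be zero. Then $\gamma=\rho^2F$, and $g$ is smooth on the axis. At infinity, integration from the axis gives $\gamma=\rho^2O(r^{-4})$. Hence $g$ is asymptotically flat with ADM mass $\mathcal M$.

\medskip\noindent(B.) \emph{Horizons.} Here $X$ is regular and positive, and $\Omega=\Omega_j+\rho^2F$. The identity
\[
2\rho V_w^2-2V_w+\frac1{2\rho}=\frac\rho2\,(\ln X)_w^2
\]
and (\ref{gam}) give $(\gamma-2V+\ln\rho)_w=\rho(F+i\rho F)$. Therefore
\begin{equation}
\gamma-2V+\ln\rho=-\ln\kappa_j+\rho^2F \label{kappa}
\end{equation}
for a constant $\kappa_j>0$. With $T_\pm=\rho e^{\pm\kappa_jt}$ and $\tilde\varphi=\varphi-\Omega_jt$ the metric becomes
\[
g=\frac{dT_+dT_-+(1+\rho^2F)\,dz^2}{\kappa_j^2X}+F(\rho\,d\rho)^2+X(d\tilde\varphi-F\rho^2dt)^2 .
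\]
Both $\rho^2=T_+T_-$ and $2\kappa_j\rho^2dt=T_-dT_+-T_+dT_-$ are smooth. So $g,\omega,\sigma$ extend smoothly to a bifurcate Killing horizon with surface gravity $\kappa_j$ and area $4\pi m_j/\kappa_j$.

\medskip\noindent(C.) \emph{Poles.} Put $v=V-\ln q$ and $\tilde\gamma=\gamma-\ln(q/s)$. The function $v$ is regular and $\Omega=\Omega_0+q^2F$. Since $(V,\gamma)=(\ln q,\ln(q/s))$ solves the static vacuum form of (\ref{gam}), the gradient of $\tilde\gamma$ in $(p,q)$ is bounded. By (\ref{gam2}),
\[
\Delta_2\tilde\gamma=-2v_q/q-|\nabla v|^2+\tfrac34p^2e^{-4v}|\nabla\Omega|^2/q^2+|\omega|^2-|\sigma|^2,
\]
which is regular. Extend $\tilde\gamma$ evenly in $p$ and $q$. By (A.) and (B.) it is smooth in a punctured disc, and the puncture is removable. Thus $\tilde\gamma$ is regular, and
\[
g=-q^2e^{2v}dt^2+p^2e^{-2v}(d\tilde\varphi-Fq^2dt)^2+e^{2\tilde\gamma-2v}(dp^2+dq^2).
\]
We have $\tilde\gamma=0$ on $p=0$, and (\ref{kappa}) gives $\tilde\gamma-2v=-\ln\kappa_0$ on $q=0$. It follows that $g$ is smooth in the coordinates $pe^{i\tilde\varphi}$ and $qe^{\pm\kappa_0t}$.

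\medskip\noindent(D.) \emph{The points $P_j$.} By parity, $V_\xi=\Omega_\xi=\omega_\eta=\sigma_\eta=0$ at $P_j$. Since $dw=a_j\zeta\,d\zeta$, equation (\ref{gam}) gives $\gamma_\zeta=-b_j/(2\zeta)+O(1)$, where
\[
b_j=B_j+\omega_\xi(P_j)^2-\sigma_\xi(P_j)^2,\qquad
B_j=\big(V_\eta^2-\tfrac14\rho^2e^{-4V}\Omega_\eta^2\big)(P_j).
\]
The function $\gamma+b_j\ln|\zeta|$ has bounded gradient and, by (\ref{gam2}), a smooth Laplacian. It is therefore smooth. So $e^{2\gamma}|dw|^2$ is a smooth positive multiple of $|\zeta|^{2-2b_j}|d\zeta|^2$, which is smooth and nondegenerate exactly when $b_j=1$.

\medskip
Suppose that all $b_j=1$. The exterior is then $\mathbb R$ times the complement in $\mathbb R^3$ of $n$ solid tori and, if $m_0>0$, a ball. It has $t$ as a time function. Curves with $d\varphi/dt=\Omega$ that move slowly on $\Sigma$ are timelike, and they join every exterior point to infinity in both time directions. So the horizons bound the domain of outer communication. We let $M$ be the exterior with its horizons attached. It retracts onto the slice $t=0$, an orientable and hence parallelizable 3--manifold, so the frame needed in (\ref{lift}) exists. We have proved the following criterion.

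\begin{proposition}\label{p1}
An admissible pair and two winding forms define a smooth metric (\ref{metric}) if and only if
\begin{equation}
B_j+\omega_\xi(P_j)^2-\sigma_\xi(P_j)^2=1,\qquad j=1,\dots,n. \label{balance}
\end{equation}
In that case $g$ is asymptotically flat and is smooth on and outside $n$ nondegenerate toroidal horizons, together with one spherical horizon if $m_0>0$. The metric (\ref{lift}) is smooth and Ricci flat on all of $TM$.
\end{proposition}

We call such a solution a \emph{balanced configuration}.

\section{Static Black Ring Solutions}\label{s3}

\subsection{Concentric rings supported by one phantom field}

Take $(V,\Omega)=(U,0)$, so that $B_j=U_\eta(P_j)^2$. To solve (\ref{balance}) with $\sigma=0$ we need $B_j\le1$. On the slit half plane, which is simply connected, define a stream function by
\[
d\psi=2\rho*dU-dz,\qquad\psi(0,0)=0 .
\]
It satisfies
\begin{equation}
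\psi_{\rho\rho}+\psi_{zz}-\psi_\rho/\rho=0,\qquad\psi_\xi(P_j)=-2a_jU_\eta(P_j). \label{stream}
\end{equation}
It is continuous up to the boundary because $\rho|\nabla U|$ is bounded near $\rho=0$. We have $d\psi=dz$ along the horizons and $d\psi=-dz$ along the axis. Along the slits $d\psi=0$, since $U$ is even. Hence the boundary values of $\psi$, slits included, are a function of $z$ alone with Lipschitz constant $1$. At infinity $\psi=-z+O(1)$.

Let $\psi_j$ be the value on $S_j^+$. We compare $\psi-\psi_j$ with
\[
\Psi=\re\sqrt{\rho^2+(z-z_j+ia_j)^2}.
\]
Here and below, square roots have nonnegative real part. The function $\Psi$ is the oblate spheroidal radius of the disc $S_j^+$. It solves the differential equation in (\ref{stream}) off that slit, and
\[
\Psi\ge|z-z_j|,\qquad\Psi=r+O(1)\ \text{at infinity},\qquad\Psi=a_j\xi+O(|\zeta|^3)\ \text{at the tip}.
\]
For each $\varepsilon>0$, the inequality $|\psi-\psi_j|\le(1+\varepsilon)\Psi$ holds on the boundary and for large $r$. By the maximum principle it holds everywhere. Letting $\varepsilon\to0$ and comparing $\xi$--derivatives at $P_j$, we obtain
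\begin{equation}
|U_\eta(P_j)|\le\tfrac12 . \label{half}
\end{equation}
By (\ref{iso}) there is a winding form with $\omega_\xi(P_j)=\sqrt{1-B_j}$ for all $j$. So every choice of the $m_j$ and $a_j$ gives a static balanced configuration with $\sigma=0$.

\subsection{The exact single ring and its uniqueness}

Let $n=1$ and $m_0=0$, and write $m,a,P$ for $m_1,a_1,P_1$. On $C[-a,a]$ define
\[
(Ku)(x)=\int_{-a}^ak(x-x')u(x')\,dx',\qquad k(x)=\frac{2m}{\pi(4m^2+x^2)} .
\]
The norm of $K$ is $\frac2\pi\arctan\frac a{2m}<1$. Hence the equations
\begin{equation}
f-Kf=1,\qquad f_1-Kf_1=k(x-a)+k(x+a) \label{love}
\end{equation}
have unique smooth even solutions, given by convergent Neumann series. The first is Love's equation \cite{love}. Put
\[
Z=f(a),\qquad\mu=\frac1{2Z}\big(\delta_a+\delta_{-a}+f_1\,dx\big),\qquad R_\pm=\sqrt{\rho^2+(z\pm m+ix)^2}.
\]
We claim that the static potential and the winding form $\omega=d\theta$ are
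\begin{equation}
U=\frac12\int\ln\left|\frac{R_-+z-m+ix}{R_++z+m+ix}\right|d\mu(x),\qquad
\theta=\frac\Theta{2\pi}\int_{-a}^a\Big(\frac1{R_-}-\frac1{R_+}\Big)f(x)\,dx . \label{explicit}
\end{equation}
Thus $U$ is an average of Schwarzschild potentials translated by imaginary amounts.

\medskip\noindent(A.) \emph{Verification.} The second formula is Love's potential for two coaxial discs at the potentials $\pm\Theta/2$, which is what was required in section \ref{s2}.

For the first formula, the symmetry of $K$ gives
\[
\int f_1=\int f_1(f-Kf)=\int f(f_1-Kf_1)=2(Kf)(a)=2(Z-1).
\]
So $\mu$ has total mass one. By (\ref{love}), its density on $(-a,a)$ equals the convolution $k*\mu$. Consider
\[
\psi_*=-z+\int\re(R_+-R_-)\,d\mu .
\]
This function is continuous, solves the differential equation in (\ref{stream}), and is $-z+O(1)$ at infinity. On $\rho=0$ it equals $-z+|z+m|-|z-m|$, as does $\psi$.

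To evaluate $\psi_*$ on the slit, observe that $\re(\sqrt{\rho^2+c^2}-c)$ is bounded and harmonic in the half plane $\re c>0$. Its boundary value at $c=ix$ is $\sqrt{\rho^2-x^2}$ for $|x|\le\rho$ and zero otherwise. Poisson's formula at $c=2m+ix$ gives, on $z=m$,
\[
\re R_+=2m+\int_{-\rho}^\rho k(x-x')\sqrt{\rho^2-x'^2}\,dx' .
\]
Therefore, for $\rho<a$,
\[
\psi_*(\rho,m)=m+\int_{-\rho}^\rho\sqrt{\rho^2-x^2}\,\big[(k*\mu)\,dx-d\mu\big]=m .
\]
By oddness $\psi_*=-m$ on the other slit. So $\psi-\psi_*$ is bounded and vanishes on the boundary. Comparison with the solutions $\pm\varepsilon r$ shows that $\psi=\psi_*$.

Finally, for $c=z+\mathrm{const}$ and $R=\sqrt{\rho^2+c^2}$, direct differentiation gives $\rho*d\ln(R+c)=dz-dR$. Hence the first expression in (\ref{explicit}) has stream function $\psi_*$. It also vanishes at infinity, so it equals $U$.

\medskip\noindent(B.) \emph{Balance.} Approach $P$ along $z=m$, $\rho=a(1+\xi^2/2)$. The two atoms of $\mu$ contribute $-Z^{-1}\sqrt{\rho^2-a^2}$ to $\psi_*$ through $R_-$. All other terms have bounded $\rho$--derivative. Thus $\psi=m-a\xi/Z+O(\xi^2)$. On the same line,
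\[
\int_{-a}^a\frac{f\,dx}{R_-}=\int_{|\phi|\le\arcsin(a/\rho)}f(\rho\sin\phi)\,d\phi=\mathrm{const}-2Z\xi+O(\xi^2).
\]
It follows that
\[
U_\eta(P)=\frac1{2Z},\qquad\omega_\xi(P)=-\frac{\Theta Z}\pi .
\]
The balance condition (\ref{balance}) with $\sigma=0$ becomes
\begin{equation}
\Theta^2=\frac{\pi^2}{Z^2}\Big(1-\frac1{4Z^2}\Big). \label{law}
\end{equation}

The number $Z=\sum_{\nu\ge0}(K^\nu1)(a)$ is a continuous function of $a/m$, and it tends to $1$ as $a/m\to0$. Its $\nu$th term is the probability that a random walk with step density $k$, started at $0$, stays in $[0,2a]$ for $\nu$ steps. For $\nu\ge1$ this probability increases strictly with $a/m$. Its limit is the probability that the first $\nu$ partial sums are positive. By Sparre Andersen's theorem \cite{feller}, this equals $4^{-\nu}\binom{2\nu}\nu$ for every continuous symmetric step distribution, and these numbers have infinite sum.

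So $a/m\mapsto Z$ is an increasing bijection from $(0,\infty)$ to $(1,\infty)$. On the latter interval, the right side of (\ref{law}) decreases strictly from $3\pi^2/4$ to $0$.

\medskip\noindent(C.) \emph{Uniqueness.} By a \emph{static axisymmetric ring} we mean a smooth solution of (\ref{field}) with $\sigma=0$, invariant under $\partial_t$ and $\partial_\varphi$, whose exterior metric is $-e^{2V}dt^2+Xd\varphi^2+g_2$ and which has the following two properties.
\begin{itemize}
\item The orbit surface is a half plane minus a disc. Its boundary line is a regular axis, and its boundary circle corresponds to a regular bifurcation torus.
\item At infinity, $g_2$ is uniformly equivalent to the flat metric of the half plane, $V\to0$, and $\omega$ has a primitive that tends to zero.
\end{itemize}
No reflection symmetry is assumed.

For such a solution $\omega(\partial_t)$ and $\omega(\partial_\varphi)$ are constant. They vanish because the two Killing fields have zeros. Then (\ref{field}) implies that $\rho=e^V\sqrt X$ is harmonic for $g_2$. It is positive inside and zero on the boundary.

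The end of the orbit surface is conformally a boundary puncture. We can therefore identify the surface conformally with the half plane $\re\varsigma\ge0$ minus a disc centred on the real line. Reflection in the imaginary axis and positivity give $\rho=c\re\varsigma+O(|\varsigma|^{-1})$ with $c>0$. By the maximum principle, $\rho$ is invariant under $\varsigma\to\bar\varsigma$.

The differential $\rho_\varsigma d\varsigma$ extends to the double of the surface, which is a torus. There it has one double pole and hence two zeros. By Hopf's lemma neither zero is on the boundary, so $\rho$ has exactly one critical point. This must be the maximum of $\rho$ on the real segment between the axis and the disc. Call the maximum value $a$.

On the upper half of the surface, let $z$ be the conjugate of $\rho$ that vanishes on the outer real ray. It is constant on the inner segment, and it is strictly monotone along the horizon and the axis. So $w=\rho+iz$ maps the boundary monotonically onto the boundary of a quadrant with a slit of length $a$ at some height $m>0$. Also $w\sim c\varsigma$ at infinity. By the argument principle, $w$ is a conformal map onto the slit quadrant. The orbit surface is therefore $\Sigma$.

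Now $V-U$ is bounded, is harmonic on $E$ away from the curves $\rho=0$, and tends to zero. Curves are removable for bounded harmonic functions, so $V=U$. If $\Theta$ is the period of $\omega$, the same argument applied to the primitive of $\omega-\omega^\Theta$ gives $\omega=\omega^\Theta$. Regularity of the axis fixes $\gamma$, and Proposition \ref{p1} forces (\ref{law}). We have obtained the following result.

\begin{theorem}\label{t1}
A static axisymmetric ring with ADM mass $m$ and winding $\Theta$ exists if and only if
\[
m>0,\qquad0<|\Theta|<\frac{\sqrt3}2\,\pi .
\]
It is unique up to isometry and the sign of $\omega$. It is given by (\ref{metric}), (\ref{gam}) and (\ref{explicit}) with $V=U$ and $\Omega=0$, where $a/m$ is the unique solution of (\ref{law}). Its horizon has topology $S^1\times S^1$, and its lift (\ref{lift}) is smooth and Ricci flat.
\end{theorem}

\section{Rotating Rings, Kerr Type Holes and (Anti) de Sitter Metrics}\label{s4}

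The ring--Kerr superposition proposed in section 3.2 of \cite{rv} has the form $g_1+g_2\pm e^{2u_1+2u_2}(d\psi+A_1+A_2)^2$, where the two labels refer to independent sets of coordinates. Its mixed Levi--Civita Ricci block is $-du_1\otimes du_2\ne0$, so it is not a vacuum metric. To obtain an equilibrium we solve the nonlinear system (\ref{vac}) on $\Sigma$ with all horizons present.

\subsection{Stationary solutions with arbitrary angular momenta}

Define the twist form by $dY=-\rho^{-1}X^2*d\Omega$. The Komar angular momentum of $H_j$ is $J_j=\frac18\int_{H_j}dY$, with $H_j$ oriented by increasing $z$. Equations (\ref{vac}) are equivalent to
\begin{equation}
\Delta\ln X=-X^{-2}|\nabla Y|^2,\qquad\mathrm{div}(X^{-2}\nabla Y)=0\qquad\text{on }E\setminus\mathcal A. \label{hm}
\end{equation}
These say that $\Phi=(X,Y)$ is a harmonic map into the hyperbolic plane with metric $(dX^2+dY^2)/X^2$. Around a ring $Y$ has period $8J_j$. Thus $\Phi$ is a section of a flat bundle whose transition maps are the isometries $Y\to Y+\mathrm{const}$.

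We use three known facts about such maps, besides linear elliptic theory \cite{gt}.
\begin{enumerate}
\item[(i)] On a compact connected manifold with nonempty boundary, every smooth section has the same boundary values as a unique smooth harmonic section \cite{hamilton,corlette}.
\item[(ii)] If $\Phi$ is harmonic and $\Phi_0$ has tension field $\tau$, then $\Delta\,\mathrm{dist}(\Phi,\Phi_0)\ge-|\tau|$ weakly \cite{sy,weinstein}.
\item[(iii)] A harmonic map of a ball has interior derivative bounds depending only on the ball and on the diameter of the image \cite{cheng}.
\end{enumerate}
Fix real numbers $J_0,\dots,J_n$, with $J_0=0$ if $m_0=0$. We construct an admissible pair with these angular momenta.

\medskip\noindent(A.) \emph{Existence away from the axis.} Put $X_0=\rho^2e^{-2U}$. The function $\ln X_0$ is smooth and harmonic on $E\setminus\mathcal A$, the horizons included. Choose a smooth, odd, axisymmetric function $Y_0$ on $\mathbb R^3$, linear in $J$, which
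\begin{itemize}
\item equals $4(J_1+\dots+J_j)$ near $S_j^+$;
\item equals $Y_*=4(J_0+\dots+J_n)$ near the closed upper half of $\mathcal A$;
\item depends only on the polar angle for large $r$.
\end{itemize}
The tension of $\Phi_0=(X_0,Y_0)$ has orthonormal components $X_0^{-2}|\nabla Y_0|^2$ and $X_0\,\mathrm{div}(X_0^{-2}\nabla Y_0)$. They vanish near $\mathcal A$, and at infinity $X_0$ is comparable to $r^2$ on their support. Hence $|\tau|\le C_J(1+r)^{-4}$, where $C_J=C(|J|+|J|^2)$.

Exhaust $E\setminus\mathcal A$ by smooth compact domains invariant under rotation and reflection. On each of them solve the Dirichlet problem with data $\Phi_0$. By uniqueness, the solutions have the symmetries of $\Phi_0$. By (ii) and the maximum principle, their distance from $\Phi_0$ is at most $\int G|\tau|$. By (iii), a subsequence converges to a smooth solution of (\ref{hm}) with
\begin{equation}
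\mathrm{dist}(\Phi,\Phi_0)\le\frac{C\,C_J}{1+r}. \label{dist}
\end{equation}
In particular $V-U=O((1+r)^{-1})$ and $Y-Y_0=O(X_0)$. The angular momenta are therefore the prescribed ones.

The closed form $d\Omega=\rho X^{-2}*dY$ is even, so $\Omega$ is single valued. At interior points of the horizons $X$ and $Y$ are smooth on $E$. Hence $V-U$ and $\Omega$ are regular there, and $\Omega$ is constant on each horizon.

\medskip\noindent(B.) \emph{The open axis.} In a ball centred on the open axis, $V$ is bounded and
\begin{equation}
\Delta_3V=\tfrac12\rho^2e^{-4V}|\nabla\Omega|^2,\qquad\mathrm{div}_5(e^{-4V}\nabla\Omega)=0\qquad(\rho>0). \label{35}
\end{equation}
A subscript $d$ means that $\rho$ is regarded as the distance from a line in $\mathbb R^d$.

A line has zero capacity in $\mathbb R^3$. So $V$ extends as a subharmonic function, and its Riesz mass on a smaller ball is at most $C\sup|V|$. This bounds $\int\rho^3|\nabla\Omega|^2d\rho\,dz$, which is the Dirichlet integral of $\Omega$ in $\mathbb R^5$. A line also has zero capacity there, so $\Omega$ is an $H^1$ weak solution of the uniformly elliptic second equation across the axis. By the De Giorgi--Moser estimate its oscillation is bounded.

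On balls of radius $\rho/2$, fact (iii) gives $\rho|\nabla V|\le C$. The interior estimate for the second equation then gives $\rho|\nabla\Omega|\le C$. Thus $\Delta_3V$ is bounded and $V\in C^{1,\alpha}$. Applying Schauder estimates alternately to the two equations (\ref{35}) shows that $V$ and $\Omega$ are regular. The resulting bounds depend only on the bounds for $V$ and $(Y-Y_*)/\rho^2$. Since $Y_\rho=\rho^3e^{-4V}\Omega_z$, the function $(Y-Y_*)/\rho^4$ is regular on the upper axis.

\medskip\noindent(C.) \emph{The poles.} Put $v=V-\ln q$ and $W=(Y-Y_*)/p^4$. Equations (\ref{hm}) become
\begin{gather}
\Delta_4v=\tfrac12e^{4v}p^2\big[(4W+pW_p)^2+p^2W_q^2\big], \label{pv}\\
\Delta_8W+4\nabla v\cdot\nabla W+16(v_p/p)W=0 . \label{pw}
\end{gather}
Here $(p,q)$ are the two radii in $\mathbb R^2\times\mathbb R^2$ and in $\mathbb R^6\times\mathbb R^2$, respectively.

Dilate $(p,q)$ by a constant, and $(X,Y-Y_*)$ by its square. This preserves the equations and the bounded distance of $\Phi$ from the map $(p^2,Y_*)$. So (B.) and (iii), applied on dyadic annuli, give
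\[
|\nabla^\nu v|\le C_\nu s^{-\nu},\qquad|W|\le Cs^{-2}.
\]
The bounded function $v$ extends subharmonically across the origin of $\mathbb R^4$. By upper semicontinuity and the mean value inequality, $v(\varepsilon\,\cdot)\to v(0)$ in $L^1_{\rm loc}$ as $\varepsilon\to0$. With the derivative bounds this gives $s|\nabla v|+s^2|\nabla^2v|\to0$. Note that $v_p/p$ is an eigenvalue of the Hessian of $v$.

Since $\Delta_8s^{-\beta}=-\beta(6-\beta)s^{-\beta-2}$, both $s^{-1/2}$ and $s^{-3}$ are positive supersolutions of (\ref{pw}) for small $s$. The maximum principle gives $|W|\le Cs^{-1/2}+\varepsilon s^{-3}$ for every $\varepsilon>0$. Hence $|W|\le Cs^{-1/2}$, and scaled interior estimates give $|\nabla^\nu W|\le C_\nu s^{-1/2-\nu}$.

The right side of (\ref{pv}) is now Lipschitz, so $v\in C^{2,\alpha}$. Moreover $W\in H^2$ near the origin of $\mathbb R^8$, so it solves (\ref{pw}) across the origin. If $v\in C^{\nu,\alpha}$ with $\nu\ge2$, then (\ref{pw}) gives $W\in C^{\nu,\alpha}$, and (\ref{pv}) gives $v\in C^{\nu+1,\alpha}$. By induction $v$ and $W$ are regular. So is $\Omega$, because
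\[
d\Omega=e^{4v}\big[(4W+pW_p)\,q\,dq-qW_q\,p\,dp\big].
\]

\medskip\noindent(D.) \emph{Infinity.} Rescale a shell $r\sim L$ to unit size, replacing $(X,Y)$ by $L^{-2}(X,Y)$ and $\Omega$ by $\tilde\Omega=L\Omega$. By (B.) and (iii), all derivatives of $V$ are bounded on the rescaled shell, uniformly in $L$. Since $V=O(L^{-1})$, the Riesz mass bound shows that the Dirichlet integral of $\tilde\Omega$ is $O(L^{-1})$. Linear estimates for (\ref{35}) then give $\nabla\tilde\Omega=O(L^{-1/2})$ and $V=O(L^{-1})$ in every $C^\nu$ norm.

In the original variables, $\nabla\Omega=O(r^{-5/2})$ and $\nabla V=O(r^{-2})$. So $\Omega$ has a limit at infinity, which we normalize to zero. For large $r$, the function $r^{-3}-r^{-7/2}$ is a positive supersolution of $\Delta_5-4\nabla V\cdot\nabla$. Hence $\Omega=O(r^{-3})$, with the corresponding derivative bounds. Then $\Delta_3V=O(r^{-6})$, which gives (\ref{decay}). Finally, $V-U$ is bounded, subharmonic and tends to zero. Therefore $V\le U$ and $\mathcal M\ge\ell$.

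\medskip\noindent(E.) \emph{Balance.} The pair $(V,\Omega)$ is admissible, and the numbers $B_j$ do not depend on the winding forms. By (\ref{iso}) we can choose $\omega$ and $\sigma$ with
\[
\omega_\xi(P_j)=\sqrt{\max(1-B_j,0)},\qquad\sigma_\xi(P_j)=\sqrt{\max(B_j-1,0)} .
\]
This solves (\ref{balance}). As $J\to0$, estimate (\ref{dist}) and fact (iii) give $\Phi\to(X_0,0)$ in $C^1$ near each $P_j$. Thus $B_j\to U_\eta(P_j)^2$, which is at most $1/4$ by (\ref{half}). So $\sigma=0$ for small $J$. Proposition \ref{p1} now gives our second result.

\begin{theorem}\label{t2}
Let $n\ge1$. Choose any positive $m_1,\dots,m_n,a_1,\dots,a_n$, any $m_0\ge0$, and any real $J_0,\dots,J_n$, with $J_0=0$ if $m_0=0$. Then there is a smooth Ricci flat metric (\ref{lift}) on $TM$ whose base is stationary, axisymmetric and asymptotically flat. The base is smooth on and outside $n$ nondegenerate toroidal horizons and, if $m_0>0$, a nondegenerate spherical horizon at the centre. The horizon $H_j$ has angular momentum $J_j$, and the product of its area and surface gravity is $4\pi m_j$. The $a_j$ are the critical values of $\rho$, and the ADM mass is at least $m_0+\dots+m_n$.

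For fixed $m_j,a_j$ and sufficiently small angular momenta one can take $\sigma=0$. The base is then supported by a single massless phantom field.
\end{theorem}

Without rings, the boundary value problem above is the one solved by the Kerr metric. In this sense the central hole is a Kerr hole distorted by the rings. Near a ring horizon all the harmonic functions and maps are analytic, so the solution also continues analytically into the interior of each ring.

\subsection{Nonzero cosmological constants}

If $\sigma=0$, then $\mathbf g=g_6+(dy^7)^2+(dy^8)^2$ with $g_6$ Ricci flat. The known soliton warping \cite{hm} can be applied to the last two velocities. For any $\Lambda\ne0$ put
\[
\mathbf g_\Lambda=u^2g_6+\frac{du^2}{Q}+Q\,d\phi^2,\qquad Q=\frac\Lambda7\,(u^{-5}-u^2).
\]
The Ricci eigenvalues are $-Q'/u-5Q/u^2$ and $-Q''/2-3Q'/u$, and both equal $\Lambda$. Take $u\ge1$ if $\Lambda<0$, and $0<u\le1$ if $\Lambda>0$. Since $Q'(1)=-\Lambda$, giving $\phi$ the period $4\pi/|\Lambda|$ makes the $(u,\phi)$ surface a smooth plane with origin $u=1$. We identify it with the $(y^7,y^8)$ plane.

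Thus $\mathbf g_\Lambda$ is a smooth Einstein metric on $TM$ whose horizontal part depends on the velocities. The zero section is the fixed set of the isometry $y\to-y$. It is therefore totally geodesic, and it carries the ring metric $g$. For $\Lambda>0$ the fibers are incomplete at $u=0$.

\section{Concluding Remarks}\label{s5}

The solutions above place toroidal horizons in the four dimensional spacetime itself, as suggested in \cite{rv}. They agree with the topology theorems because the timelike velocity direction produces the term $-2\omega_i\omega_j$ in (\ref{field}), which violates the null energy condition on the base. They also agree with the integral identity that excludes massless scalar hair \cite{kkr}, since that identity requires a single valued field. In the static case the winding is both necessary and bounded above, and (\ref{law}) determines the shape of the ring from it.

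Our field equations are the torsion free Einstein equations on $TM$. We make no claim about the equations with torsion for the canonical d--connection, or about the time dependent solitonic metrics, that are also considered in \cite{rv}. The N--connection is treated as an independent structure and is not derived from a homogeneous Finsler function. All causal statements refer to the base, since the total space has two timelike directions.

We have not studied stability. We also do not know whether $B_j\le1$ holds for all angular momenta. That inequality would make the second form $\sigma$ unnecessary throughout Theorem \ref{t2}.

\end{document}
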